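\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cpk}{\mathbb{CP}^2}
\newcommand{\cpkk}{\overline{\mathbb{CP}^2}}
\newcommand{\cpot}{\cpk\#5\cpkk}
\newcommand{\s}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}

\begin{document}

\title[Exotic structures from a Kummer--type construction]
{A Kummer--type construction of exotic smooth structures on $\cpot$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Park, Stipsicz and Szab\'o that
$\cpot$ has infinitely many smooth structures. The examples come from
surgery on four tori in the resolution of the quotient of a product of
two genus--2 curves by an involution.
\end{abstract}
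\maketitle

\section{Introduction}

The rational surfaces $\cpk\#k\cpkk$ have long been used to test how
small an exotic closed 4--manifold can be. Exotic smooth structures were
found for $k=9$ by Donaldson \cite{D}, for $k=8$ by Kotschick \cite{Kot},
for $k=7$ by Park \cite{P} and for $k=6$ by Stipsicz and Szab\'o
\cite{SSz6}. Fintushel and Stern \cite{FS} produced infinite families for
$k=6,7,8$. Park, Stipsicz and Szab\'o \cite{PSS} then reached $k=5$ (see
also the last section of \cite{FS}), by combining special elliptic
fibrations, knot surgery in double node neighborhoods, blow--ups and a
rational blow--down. Later constructions, some of which reach smaller
$k$, use torus surgeries on symplectic manifolds \cite{ABP, AP, BK, FPS}.
There the main labor is to compute the fundamental group of a complement
of tori while keeping track of base paths. More recently, Lidman and
Piccirillo \cite{LP} gave a short construction of a single exotic
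structure for $k=5$. The purpose of this note is a simpler proof of

\begin{thm}[\cite{PSS}]\label{t:main}
The smooth 4--manifolds homeomorphic to $\cpot$ fall into infinitely many
diffeomorphism types.
\end{thm}

We follow the reverse engineering strategy of Fintushel, Park and Stern
\cite{FPS}: take a model with the right Euler characteristic and
signature, and kill its fundamental group by torus surgeries. The closest
earlier argument is that of Stipsicz and Szab\'o \cite[Section~3]{SSz},
who perform four surgeries on a genus--2 fiber sum of two copies of
$T^4\#2\cpkk$. They derive simple connectivity from the based
presentations of Baldridge and Kirk \cite{BK}. Their Seiberg--Witten
computation uses symplectic sums, Taubes' theorem, the adjunction
inequality, a vanishing lemma, and repeated applications of the surgery
formula of Morgan, Mrowka and Szab\'o \cite{MMS}.

We keep the four surgeries and the repeated use of that formula, and make
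two changes. First, our model is the resolution of a branched double
cover of $T^4$, a surface well known in algebraic geometry
(cf.\ \cite{Pen}). The two sheets over a coordinate torus close up to a
sphere, and these spheres kill the meridians of the surgery tori. The
complement of the tori therefore has fundamental group $\Z^4$, and no
words in generators have to be computed. Second, we follow only the
leading term of the Seiberg--Witten invariant as the surgery coefficient
grows. Its coefficient is the known invariant of the model. In this way
fiber sums, symplectic geometry and the adjunction inequality all drop
out. Beyond textbook material we use only Freedman's theorem and the
three general facts stated at the start of Section~\ref{s:sw}. Unlike
\cite{PSS, SSz}, we do not determine all basic classes or prove
minimality, and we do not claim that the manifolds themselves are new.

Section~\ref{s:con} builds a sequence $X_n$ of manifolds homeomorphic to
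$\cpot$. Section~\ref{s:sw} shows that their Seiberg--Witten invariants
are unbounded, which gives Theorem~\ref{t:main}.

\section{The construction}\label{s:con}

\subsection{The complex surface $Y$}

Let $E=\R^2/\Z^2$ with its usual complex structure, and let
$\delta\subset E$ be the arc $\{(t,t)\mid 0\leq t\leq \frac14\}$. Cut two
copies of $E$ along $\delta$ and reglue them crosswise. This gives a
double cover $\Sigma\to E$ which is branched at the two ends of $\delta$
and trivial over $E-\delta$. So $\Sigma$ is a complex curve of genus 2,
and the covering involution $\tau$ has two fixed points. Let $p$ be the
one lying over $0\in E$.

The involution $\iota=\tau\times\tau$ of $P=\Sigma\times\Sigma$ has four
fixed points, and near each of them it is $-\mathrm{id}$ on
$\mathbb C^2$. Put $Z=P/\iota$, write $[a,b]\in Z$ for the image of
$(a,b)\in P$, and let
\[
q\colon Z\to E\times E=T^4
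\]
be the induced two--fold branched cover. As in the Kummer construction,
blow up the four fixed points and divide by the lifted involution. The
result is a smooth projective surface $Y$, with canonical class $K$.

Topologically, $Y$ is obtained from $Z$ by replacing four small cones
over $\mathbb{RP}^3$ with disk bundles over $S^2$. The cones and the disk
bundles are simply connected. By van Kampen's theorem the map $Y\to Z$
therefore induces an isomorphism on $\pi_1$, and it still does so after
we remove from both spaces neighborhoods of tori lying away from the
cones.

\begin{lem}\label{l:Y}
The surface $Y$ is minimal and of general type, with $K^2=4$, $e(Y)=8$
and $\sigma(Y)=-4$.
\end{lem}

\begin{proof}
Let $b\colon\widetilde P\to P$ be the blow--up and $R$ the union of the
four exceptional curves. The double cover $\rho\colon\widetilde P\to Y$
is ramified exactly along $R$, so
\[
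b^*K_P+R=K_{\widetilde P}=\rho^*K+R .
\]
Thus $\rho^*K=b^*K_P$. Since $K_P$ is ample and $K_P^2=8$, the class $K$
is nef and $K^2=4$. Hence $Y$ is minimal and of general type. Finally
$2e(Y)=e(\widetilde P)+e(R)=8+8$, and $K^2=2e+3\sigma$ gives
$\sigma(Y)=-4$.
\end{proof}

\begin{lem}\label{l:pi}
The map $q_*\colon\pi_1(Z)\to\pi_1(T^4)=\Z^4$ is an isomorphism.
\end{lem}

\begin{proof}
A loop based at $[p,p]$ can be pushed off the singular points, except at
its ends. It then lifts to a path in $P$, and this path is closed because
$[p,p]$ has only one preimage. So $\pi_1(P)\to\pi_1(Z)$ is onto. For the
same reason $\pi_1(\Sigma)\to\pi_1(E)$ is onto.

The images of $\Sigma\times p$ and $p\times\Sigma$ in $Z$ are two copies
of $\Sigma/\tau=E$. By the previous paragraph, the images of their
fundamental groups commute with each other and generate $\pi_1(Z)$. This
gives a surjection $\Z^2\times\Z^2\to\pi_1(Z)$. Its composition with
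$q_*$ is the identity, since $q$ identifies the two copies of $E$ with
$E\times0$ and $0\times E$.
\end{proof}

\subsection{Four tori with transverse spheres}

Write points of $E\times E$ as $((x_1,x_3),(x_2,x_4))$ and read indices
modulo 4. With this numbering, consecutive coordinates always belong to
different factors. Consider the tori
\[
L_i=\{x_{i+2}=\tfrac13,\ x_{i+3}=\tfrac23\}
\qquad\text{and}\qquad
C_i=\{x_i=x_{i+1}=0\}.
\]
The torus $L_i$ is disjoint from $L_{i+1}$, since $x_{i+3}$ takes
different values on them. It is also contained in
$U=(E-\delta)\times(E-\delta)$, since both coordinates lie in
$[0,\frac14]$ along $\delta$.

The preimage of $U$ in $P$ consists of four copies of $U$, which $\iota$
exchanges in pairs. Hence $q^{-1}(U)$ consists of two disjoint copies
$U^+$ and $U^-$ of $U$. They contain no singular points, so we may also
view them as open subsets of $Y$. Let $T_1,T_2\subset U^+$ be the lifts
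of $L_1,L_2$, and let $T_3,T_4\subset U^-$ be the lifts of $L_3,L_4$.
These are four pairwise disjoint tori with trivial normal bundles.

\begin{lem}\label{l:sphere}
For each $i$ there is a map $S^2\to Z$ which meets $T_i$ transversally in
a single point and misses the other three tori.
\end{lem}

\begin{proof}
We have $C_i=\alpha\times\beta$, where $\alpha,\beta\colon[0,1]\to E$ are
coordinate loops based at $0$. They meet $\delta$ only at their ends.
Lift them to loops $\tilde\alpha,\tilde\beta$ in $\Sigma$ based at $p$,
and define $f,g\colon[0,1]^2\to Z$ by
\[
f(s,t)=[\tilde\alpha(s),\tilde\beta(t)],\qquad
g(s,t)=[\tilde\alpha(s),\tau\tilde\beta(t)].
\]
Because $\tau p=p$, we have $[a,p]=[a,\tau p]$ and $[p,b]=[p,\tau b]$
for all $a,b\in\Sigma$. So $f$ and $g$ agree on the boundary of the
square, and together they define a map $S^2\to Z$ lying over $C_i$. On
the open square, one of them is the lift of $\alpha\times\beta$ to $U^+$
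and the other is its lift to $U^-$.

If $j\neq i$, then one of $x_i,x_{i+1}$ is a nonzero constant on $L_j$,
so $C_i$ misses $L_j$. On the other hand, $C_i$ meets $L_i$ transversally
in one point, which lies in the open square. Exactly one of the two lifts
of that point belongs to $T_i$.
\end{proof}

Choose thin, disjoint tubular neighborhoods $\nu T_i\subset U^\pm$, and
let $N\subset Y$ be the complement of their interiors. On the 3--torus
$\partial\nu T_i$, let $\mu_i$ be the meridian and let $\lambda_i$ be a
circle in the $x_i$--direction, parallel to a circle in $T_i$. Their
classes are part of a basis of $H_1(\partial\nu T_i;\Z)$.

\begin{prop}\label{p:N}
The group $\pi_1(N)$ is isomorphic to $\Z^4$. The loops
$\lambda_1,\dots,\lambda_4$ form a basis, and every $\mu_i$ is trivial.
\end{prop}

\begin{proof}
We may compute in $Z$ instead of $Y$. The sphere of Lemma~\ref{l:sphere},
with a normal disk of $T_i$ removed, contracts $\mu_i$ in the complement
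of all four neighborhoods. The meridians normally generate the kernel of
$\pi_1(N)\to\pi_1(Y)$, and this map is onto, so it is an isomorphism. Now
apply Lemma~\ref{l:pi}, noting that $q$ takes $\lambda_i$ to the $i$--th
standard generator of $\pi_1(T^4)$.
\end{proof}

\subsection{The 4--manifolds $X_n$}

To \emph{fill} a boundary 3--torus along a primitive class $\gamma$ of
its first homology means to glue in $T^2\times D^2$ so that
$\partial D^2$ goes to $\gamma$. On $\pi_1$ this has the effect of
killing $\gamma$. For $v=(v_1,\dots,v_4)\in(\Z\cup\{\infty\})^4$, let
$Y(v)$ be the closed oriented manifold obtained from $N$ by filling
$\partial\nu T_i$ along
\[
\lambda_i+v_i\mu_i\quad\text{if }v_i\in\Z,
\qquad\qquad
\mu_i\quad\text{if }v_i=\infty .
\]
Let $k(v)$ be the number of infinite entries of $v$. We have
$Y(\infty,\infty,\infty,\infty)=Y$, and for $n\geq1$ we define
\[
X_n=Y(n,n,n,n).
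\]

\begin{thm}\label{t:homeo}
The manifold $Y(v)$ has fundamental group $\Z^{k(v)}$ and
$b_2^+=k(v)+1$. If $k(v)=0$, it is homeomorphic to $\cpot$. In
particular, this holds for every $X_n$.
\end{thm}

\begin{proof}
By Proposition~\ref{p:N}, the $i$--th filling kills the basis element
$\lambda_i$ if $v_i$ is finite, and kills nothing otherwise. This gives
the fundamental group. By additivity, $Y(v)$ has the same Euler
characteristic $8$ and signature $-4$ as $Y$. Hence $b_2^+=k(v)+1$ and
$b_2^-=k(v)+5$.

If $k(v)=0$, the intersection form is indefinite, and it is odd because
its signature is not divisible by 8. It is therefore
$\langle1\rangle\oplus5\langle-1\rangle$. By Freedman's theorem
\cite{Fr}, closed, simply connected, smooth 4--manifolds with isomorphic
intersection forms are homeomorphic.
\end{proof}

\section{Seiberg--Witten invariants}\label{s:sw}

We use the following three facts.

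\medskip\noindent
\textbf{(A) Invariance} \cite{W, M, KM, Sz}. For a closed oriented
4--manifold $X$ with $b_2^+>1$, the function
$SW_X\colon\mathrm{Spin}^c(X)\to\Z$ has finite support and is, up to an
overall sign, an invariant of the oriented diffeomorphism type. If $X$ is
simply connected and $b_2^+=1$, each spin$^c$ structure has two values,
one for each chamber, and they differ by at most 1. If moreover
$b_2^-\leq9$, small perturbations select one of these values
independently of the metric. The resulting function $SW_X$ again has
finite support and is an invariant up to sign.

\medskip\noindent
\textbf{(B) Surfaces of general type} \cite{W}, \cite[Theorem~7.4.1]{M}.
For a minimal surface of general type with $b_2^+>1$, the invariant is
$\pm1$ on the canonical spin$^c$ structure and on its conjugate, and is
zero on all others.

\medskip\noindent
\textbf{(C) The surgery formula} \cite{MMS} (see also
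\cite[Section~2]{SSz}). Let $M$ be a compact oriented 4--manifold with
$\partial M=T^3$ and $b_2^+(M)>0$. Let $\ft$ be a spin$^c$ structure on
$M$ with $c_1(\ft)|_{\partial M}=0$. For the filling of $M$ along
$\gamma$, let $S(\gamma,\ft)$ be the sum of the invariants of all
spin$^c$ structures restricting to $\ft$. If $\lambda,\mu$ are part of a
basis of $H_1(\partial M;\Z)$, then
\[
S(\lambda+n\mu,\ft)=\pm S(\lambda,\ft)\pm n\,S(\mu,\ft).
\]
The signs reflect the choice of homology orientations and do not depend
on $\ft$. Fillings with $b_2^+=1$ are evaluated in the chamber prescribed
by a class of positive square in $H_2(M)$. We will not need to know which
of the two chambers this is.

\medskip
Let $\s_0$ be the restriction to $N$ of the canonical spin$^c$ structure
of $Y$, so that $c_1(\s_0)=-K|_N$. Each $\nu T_i$ lies in $U^+$ or $U^-$,
which are biholomorphic to an open subset of the complex torus
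$E\times E$. Hence $K$ vanishes on $\nu T_i$, and in particular
$c_1(\s_0)$ vanishes on $\partial N$. It also follows that the Poincar\'e
dual of $K$ has intersection number zero with each $T_i$, and so comes
from a class $h\in H_2(N;\Z)$. By Lemma~\ref{l:Y},
\begin{equation}\label{e:h}
h\cdot h=K(h)=4 .
\end{equation}

Fix a homology orientation for each $Y(v)$. By Theorem~\ref{t:homeo} and
(A), we may define the finite sum
\[
F(v)=\sum_{\s|_N=\s_0}SW_{Y(v)}(\s).
\]

\begin{lem}\label{l:ends}
We have $F(\infty,\infty,\infty,\infty)=\pm1$. If $k(v)=0$, then at most
one spin$^c$ structure on $Y(v)$ restricts to $\s_0$.
\end{lem}

\begin{proof}
The conjugate of the canonical spin$^c$ structure of $Y$ does not
restrict to $\s_0$, since $K(h)\neq0$. So the first claim follows from
(B) and Lemma~\ref{l:Y}.

Now let $X=Y(v)$ with $k(v)=0$. The group $H_2(X,N;\Z)\cong\Z^4$ is
generated by the four filling disks, and by Proposition~\ref{p:N} their
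boundaries form a basis of $H_1(N;\Z)$. Dually,
$H^1(N;\Z)\to H^2(X,N;\Z)$ is an isomorphism. Hence
$H^2(X;\Z)\to H^2(N;\Z)$ is injective, which is the second claim.
\end{proof}

\begin{prop}\label{p:growth}
As $n\to\infty$ we have $|F(n,n,n,n)|=n^4+O(n^3)$.
\end{prop}

\begin{proof}
Fix three entries of $v$, and let $M$ be $N$ with the three corresponding
boundary components filled. By \eqref{e:h} we have $b_2^+(M)>0$. Apply
(C) to every spin$^c$ structure $\ft$ on $M$ which restricts to $\s_0$,
and add the results. This gives
\begin{equation}\label{e:step}
F(\dots,n,\dots)=\pm F(\dots,0,\dots)\pm n\,F(\dots,\infty,\dots)
+\varepsilon,\qquad|\varepsilon|\leq2 ,
\end{equation}
where $\varepsilon$ accounts for chambers. Indeed, if one of the three
fixed entries is infinite, then all three fillings have $b_2^+>1$ and
$\varepsilon=0$. Otherwise exactly two of the fillings have $b_2^+=1$. By
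Lemma~\ref{l:ends} each of these contributes at most one term, and by (A)
a change of chamber alters that term by at most 1.

Expand $F(n,n,n,n)$ by \eqref{e:step} in the first entry, then expand
both resulting terms in the second entry, and so on. Each error is
multiplied by at most $n^3$, so
\[
F(n,n,n,n)=\sum_{w\in\{0,\infty\}^4}\pm\,n^{k(w)}F(w)+O(n^3).
\]
The sixteen integers $F(w)$ do not depend on $n$. The only term with
$k(w)=4$ is $\pm n^4F(\infty,\infty,\infty,\infty)$, and it equals
$\pm n^4$ by Lemma~\ref{l:ends}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:homeo}, every $X_n$ is homeomorphic to $\cpot$. Since
the signature is nonzero, any diffeomorphism between two of them
preserves orientation. So by (A) the integer
\[
m(X_n)=\max_{\s}|SW_{X_n}(\s)|
\]
depends only on the diffeomorphism type of $X_n$. Lemma~\ref{l:ends}
gives $m(X_n)\geq|F(n,n,n,n)|$, which tends to infinity by
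Proposition~\ref{p:growth}. Hence the $X_n$ represent infinitely many
diffeomorphism types.
\end{proof}

\end{document}
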